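\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{assumption}[equation]{Assumption}
\newtheorem{construction}[equation]{Construction}
\newtheorem{remark}[equation]{Remark}
\def\QQ{\mathbb{Q}}\def\ZZ{\mathbb{Z}}\def\FF{\mathbb{F}}\def\PP{\mathbb{P}}
\def\TT{\mathbb{T}}\def\AAA{\mathbb{A}}\def\Ql{\overline{\mathbb{Q}}_{\ell}}
\def\calO{\mathcal{O}}\def\calV{\mathcal{V}}\def\calY{\mathcal{Y}}
\def\fm{\mathfrak{m}}\def\fn{\mathfrak{n}}\def\fa{\mathfrak{a}}
\def\GSp{\mathrm{GSp}}\def\Sp{\mathrm{Sp}}\def\GL{\mathrm{GL}}\def\GU{\mathrm{GU}}
\def\Sh{\mathrm{Sh}}\def\Frob{\mathrm{Frob}}\def\sing{\mathrm{sing}}
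\def\rmH{\mathrm{H}}\def\rmc{\mathrm{c}}\def\bfG{\mathbf{G}}
\def\Bb{\overline{B}}\def\rb{\overline{\rho}}

\begin{document}
\title[Arithmetic level raising without patching]
{Arithmetic level raising on a quaternionic unitary Shimura variety without patching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of H.~Wang's arithmetic level raising theorem for $\GSp_4$ at a ramified prime. A plane section of each supersingular surface and one identity in the paramodular Hecke algebra show that the relations among the vanishing cycles are exactly the oldforms, even modulo $\ell$. The theorem then follows by duality. No deformation theory is used, and the rigidity and large image hypotheses are no longer needed.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $f$ be a newform of weight $2$ whose residual representation at a place above $\ell$ is absolutely irreducible, and let $p\ne\ell$ be a prime not dividing its level. Ribet \cite{Rib84} showed that $f$ is congruent to a form which is new at $p$ as soon as $a_p(f)\equiv\pm(p+1)$. Bertolini and Darmon \cite{BD05} refined this to a statement about Galois cohomology. For a Shimura curve ramified at $p$, they computed the singular quotient at $p$ of its cohomology in terms of functions on the Shimura set of the nearby definite quaternion algebra.

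Such arithmetic level raising theorems have since been proved in higher dimension: by Liu \cite{Liu19} for Hilbert modular threefolds, by Liu, Tian, Xiao, Zhang and Zhu \cite{LTXZZ} for unitary groups, and by Wang \cite{Wan22a} for $\GSp_4$. The last two proofs end with a Taylor--Wiles argument, which controls the torsion in the cohomology of the special fiber. We show that for $\GSp_4$ this torsion can be controlled by elementary geometry.

\subsection{Main results}
Let $\pi$ be a cuspidal automorphic representation of $\GSp_4(\AAA)$ of general type, with weight $(3,3)$ and trivial central character. Let $\calO$ be the ring of integers in the completion of a strong coefficient field of $\pi$ at a place $\lambda\mid\ell$, and put $k=\calO/\lambda$. We write $\rho_\pi$ for the $\lambda$-adic Galois representation of $\pi$ and $\rb$ for its reduction. Let $p$ be an odd prime at which $\pi$ is unramified. We factor the Hecke polynomial of $\pi_p$ as
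\[
\mathcal Q_p(X)=(X^2-aX+p^3)(X^2-bX+p^3),\qquad\text{and put}\quad \kappa=p(p+1).
\]

\begin{definition}
The prime $p$ is \emph{level raising special of depth $m\ge1$} if $\ell\nmid p(p^2-1)$, if $a\not\equiv\pm\kappa \bmod\lambda$, and if $b-u\kappa$ has $\lambda$-adic valuation $m$ for some $u\in\{\pm1\}$.
\end{definition}

The first condition forces $\ell\ge5$. Let $q\neq p$ be a prime, and let $B$ and $\Bb$ be the quaternion algebras over $\QQ$ ramified at $\{p,q\}$ and at $\{q,\infty\}$. We identify the groups $\bfG(B)=\GU_2(B)$ and $\bfG(\Bb)=\GU_2(\Bb)$ away from $p\infty$. Fix a neat level $K^p$, and a finite set of primes $\Sigma\not\ni p$ outside which $K^p$ is hyperspecial and $\pi$ is unramified. Let $\Sh=\Sh(B,K_{\mathrm{Pa}})$ be the Shimura threefold of $\bfG(B)$ with paramodular level at $p$. Let $\Sh(\Bb,K_{\rmH})$ be the Shimura set of $\bfG(\Bb)$ with hyperspecial level at $p$. Both have level $K^p$ away from $p$.

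Let $\TT$ be the spherical Hecke algebra over $\calO$ away from $\Sigma\cup\{p\}$, and let $\phi_\pi:\TT\to\calO$ be the character given by $\pi$. Put $\fm=\phi_\pi^{-1}(\lambda)$, $\fn=\phi_\pi^{-1}(\lambda^m)$ and
\[
H=\rmH^3_\rmc(\Sh,\calO(2))_\fm,\qquad M=\calO[\Sh(\Bb,K_{\rmH})]_\fm .
\]
The spherical Hecke algebra at $p$ also acts on $M$. We single out its elements
\[
D=T_{p,0}^{-1}T_{p,1}+(p+1)(p^2+1),\qquad \theta=D^2-(p+1)^2\,T_{p,0}^{-1}T_{p,2}^2 .
\]
The operator $\theta$ is the determinant $\det\mathcal T_{\mathrm{lr}}$ of Wang's level raising matrix.

\begin{assumption}\label{ass}
The representation $\rb$ is absolutely irreducible, and $\rmH^3_\rmc(\Sh,\calO)_\fm\to\rmH^3(\Sh,\calO)_\fm$ is an isomorphism of torsion free $\calO$-modules.
\end{assumption}

\begin{theorem}[Arithmetic level raising for $\GSp_4$]\label{main}
Let $p$ be level raising special of depth $m$, and suppose that Assumption \ref{ass} holds. For every ideal $\fa\subset\TT$ there is a $\TT$-linear isomorphism
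\begin{equation}\label{general}
\rmH^1_\sing(\QQ_{p^2},H/\fa H)\xrightarrow{\sim}\bigl(M/(\theta,\fa)M\bigr)^{T_{p,0}=1}.
\end{equation}
Moreover, the following statements hold.
\begin{enumerate}
\item If the center acts trivially on $M$, then $\rmH^1_\sing(\QQ_{p^2},H)\cong M/\theta M$.
\item We have $\rmH^1_\sing(\QQ_{p^2},H/\fn H)\cong M/\fn M$.
\item If $\rmH^4_\rmc(\Sh,\calO)_\fm$ is torsion free and $\fn M=\lambda^mM$, then
\begin{equation}\label{printed}
\rmH^1_\sing\bigl(\QQ_{p^2},\rmH^3_\rmc(\Sh,\calO/\lambda^m(2))_\fm\bigr)\cong\calO/\lambda^m[\Sh(\Bb,K_{\rmH})]_\fm .
\end{equation}
\item If $M\ne0$, then $H\neq0$.
\end{enumerate}
\end{theorem}

Our hypotheses on the cohomology of $\Sh$ are part of the definition of a generic ideal in \cite{Wan22a}. Three further hypotheses made there are dropped: that $\rb$ is rigid, that its image contains $\GSp_4(\FF_\ell)$, and that $2(a+b)\not\equiv\pm(p+1)(p-1)^2$. The restriction to odd $p$ comes from the description of the supersingular locus in \cite{Wan20,Oki22}, on which \cite{Wan22a} also rests.

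Part (1) is \cite[Theorem 9.4(1)]{Wan22a}, where the central character is fixed to be trivial. Parts (2)--(4) are \cite[Theorems 1.4 and 9.4(2)]{Wan22a}, with one clarification. That result is printed in the form \eqref{printed}. Its proof reduces modulo $\fn$, and in the last step identifies this with reduction modulo $\lambda^m$. We have made the identification explicit in (3) because it is not automatic: \eqref{printed} is false if $M$ contains an eigenform for which $p$ has depth less than $m$. Remark \ref{coeff} determines exactly when \eqref{printed} holds. Statement (2) needs no such condition.

\subsection{Earlier work and the method of proof}
Wang computes the normal bundles and the intersection matrix of the supersingular surfaces. He combines these with a count of multiplicities, based on the trace formula, to show that the surfaces generate the localized intersection cohomology of degree $2$. This gives a surjection from a submodule of $\rmH^1_\sing$ onto $M/\theta M$. The two $R=\TT$ theorems of \cite{Wan22b} then turn it into an isomorphism. Sweeting \cite{Swe25} also constructs such a surjection. She avoids the rigidity hypothesis by allowing a bounded error, which suffices for her application to Selmer groups, and she notes that patching would give the isomorphism. We know of no earlier proof of the isomorphism that does not use patching.

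Our argument runs as follows. The nodes of the special fiber of $\Sh$ form the Shimura set of $\bfG(\Bb)$ with paramodular level at $p$. Let $N$ be the module of functions on this set, localized at $\fm$. Oldforms and vanishing cycles give a complex
\begin{equation}\label{complex}
0\to M^2\xrightarrow{\ \delta\ }N\xrightarrow{\ v\ }H(-1).
\end{equation}
The main point is that it is exact, and stays exact modulo $\lambda$. Each supersingular surface lies in a $\PP^3$, where its tangent plane at a node cuts it in $p+1$ lines. This shows that a certain Hecke operator $U$ carries $\ker v$ into the oldforms (Proposition \ref{relations}). Hence so does $U^2-4p\,\delta\delta^*$. But all eigenvalues of the last operator are congruent to the unit $(a-b)^2$ (Proposition \ref{identity}), so $\ker v$ consists of oldforms.

These two propositions are the new ingredients. The use of the Picard--Lefschetz formula on $\Sh$, the matrix $\delta^*\delta$ and the map from its cokernel to $M/\theta M$ are due to Wang; van Hoften \cite{vH21} had applied the formula to paramodular Siegel threefolds. The sequence \eqref{complex} is modeled on Ribet's exact sequence for Shimura curves \cite{Rib90}. The link between divisors on a nodal threefold and relations among its vanishing cycles is classical \cite{Cle83}.

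No result of \cite{Wan22a}, \cite{Wan22b} or \cite{Swe25} is used in the proof. Apart from standard facts on \'etale cohomology and principal series, what we quote is stated in Theorems \ref{geometry}, \ref{automorphic} and \ref{PL}.

\subsection{Notations and conventions}
We fix an isomorphism $\mathbb C\cong\Ql$ inducing $\lambda$. Congruences in $\overline{\ZZ}_\ell$ are taken modulo the maximal ideal. The cohomology of a variety is geometric \'etale cohomology, and Frobenius elements are geometric. We fix a lift $\Frob_p$ of Frobenius at $p$ and put $\varphi=\Frob_p^2$. Let $I$ be the inertia group at $p$ and $t_\ell:I\to\ZZ_\ell(1)$ its tame character. For a Galois module $A$ of finite type over $\calO$, inflation and restriction give $\rmH^1_\sing(\QQ_{p^2},A)=\rmH^1(I,A)^{\varphi=1}$.

The operators $T_{p,0}$, $T_{p,1}$, $T_{p,2}$ are the double cosets of $\mathrm{diag}(p,p,p,p)$, $\mathrm{diag}(p^2,p,p,1)$, $\mathrm{diag}(p,p,1,1)$. The Hecke polynomial is
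\begin{equation}\label{heckepoly}
X^4-T_{p,2}X^3+\bigl(pT_{p,1}+(p^3+p)T_{p,0}\bigr)X^2-p^3T_{p,0}T_{p,2}X+p^6T_{p,0}^2 .
\end{equation}
The hypotheses of Theorem \ref{main} are in force throughout.

\section{Quaternionic unitary Shimura variety}

\subsection{Parahoric subgroups}
In the symplectic space $\QQ_p^4$ choose lattices $\Lambda_2\subset\Lambda_1\subset\Lambda_0$, each of index $p$ in the next, with $\Lambda_0=\Lambda_0^\vee$ and $\Lambda_2=p\Lambda_2^\vee$. Let $K_i$ be the stabilizer of $\Lambda_i$ in $\GSp_4(\QQ_p)=\bfG(\Bb)(\QQ_p)$. The groups $K_0$ and $K_2$ are hyperspecial and $K_1$ is paramodular. Put
\[
\calV_i=\bfG(\Bb)(\AAA^{\infty})/K^pK_i,\qquad Z_i=\bfG(\Bb)(\QQ)\backslash\calV_i,\qquad N=\calO[Z_1]_\fm .
\]
The action of $\bfG(\Bb)(\QQ)$ is free because $K^p$ is neat, and we view functions on $Z_i$ as invariant functions on $\calV_i$. We choose $\eta\in\GSp_4(\QQ_p)$ with $\eta\Lambda_0=\Lambda_2$ and use it to identify $Z_2$ with $Z_0=\Sh(\Bb,K_\rmH)$. Thus $\calO[Z_0\sqcup Z_2]_\fm=M^2$.

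The elements of $\calV_i$ are the \emph{vertices of type $i$}, and those of type $0$ or $2$ are \emph{special}. Two vertices of different types are \emph{adjacent}, written $x\sim y$, if they meet as cosets. The resulting graph is a disjoint union of copies of the $1$-skeleton of the building of $\Sp_4(\QQ_p)$. Its local structure is as follows.
\begin{itemize}
\item A special vertex $x$ determines a symplectic space $V_x$ of dimension $4$ over $\FF_p$, modeled on $\Lambda_0/p\Lambda_0$ or $\Lambda_2^\vee/\Lambda_2$. The neighbors of $x$ of type $1$ are the points of $\PP(V_x)$, and its special neighbors are the isotropic lines of $\PP(V_x)$. Adjacency between them is incidence.
\item A vertex of type $1$ has $p+1$ neighbors of type $0$ and $p+1$ of type $2$. Each of the former is adjacent to each of the latter.
\end{itemize}

\begin{construction}\label{operators}
The letters $x,y$ denote special vertices, and $\sigma,\sigma'$ denote vertices of type $1$. For functions $f$ on $Z_0\sqcup Z_2$ and $d$ on $Z_1$ we put
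\begin{gather*}
(\delta f)(\sigma)=\sum_{x\sim\sigma}f(x),\qquad
(\delta^*d)(x)=\sum_{\sigma\sim x}d(\sigma),\qquad
(Jf)(x)=\sum_{y\sim x}f(y),\\
(Ud)(\sigma)=\sum_{\substack{x\in\calV_0,\ y\in\calV_2\\ x,y\sim\sigma}}\ \sum_{\sigma'\sim x,y}d(\sigma').
\end{gather*}
These operators commute with $\TT$. The map $\delta^*$ is the transpose of $\delta$ for the standard pairings.
\end{construction}

\subsection{The supersingular locus}
Let $\mathcal X$ be the PEL integral model of $\Sh$ over $\ZZ_p$. Let $Y$ be its geometric special fiber and $Y^\circ$ the smooth locus of $Y$.

\begin{theorem}[Rapoport--Zink, Wang, Oki]\label{geometry}\leavevmode
\begin{enumerate}
\item The scheme $\mathcal X$ is smooth outside finitely many supersingular points of $Y$, which we call nodes. Over $W(\overline\FF_p)$ its local equation at a node is $z_1z_2-z_3z_4=p$. The Dieudonn\'e module $\mathbb D$ at a node satisfies $F^2\mathbb D=p\mathbb D$.
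\item The completion of $Y$ along its supersingular locus is the \'etale quotient $\bfG(\Bb)(\QQ)\backslash\calY$ of a formal scheme $\calY$ with an action of $\bfG(\Bb)(\AAA^\infty)$. This description respects the Hecke correspondences away from $p$. The Frobenius of $Y$ is induced by a Weil descent datum on $\calY$ which commutes with the group action.
\item The nodes of $\calY$ are indexed equivariantly by $\calV_1$, and the irreducible components $S_x$ of $\calY_{\mathrm{red}}$ by the special vertices. The component $S_x$ is the smooth surface $\langle z,z^{(p)}\rangle=0$ in $\PP(V_x\otimes\overline\FF_p)$. The nodes lying on it are the $\FF_p$-points of $\PP(V_x)$, that is, the neighbors of $x$ of type $1$.
\item If $x\sim y$, then $S_x$ and $S_y$ meet along a curve $L_{xy}$, which is the corresponding isotropic line on each of them. Two distinct components of the same type have at most one point in common.
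\end{enumerate}
\end{theorem}
\begin{proof}
Part (2) is the uniformization theorem \cite[Theorem 6.30]{RZ96}. The rest is proved in \cite[\S\S2--5]{Wan20}. An independent treatment, which includes the regularity of $\mathcal X$, is given in \cite{Oki22}.
\end{proof}

In particular, the nodes of $Y$ form the set $Z_1$.

\subsection{The blow-up}
Let $\widetilde Y$ be the blow-up of $Y$ at its nodes. It is smooth, and the exceptional divisor $E_\sigma$ over a node $\sigma$ is a smooth quadric surface. We use the same notation for the blow-up of $\calY$. There the strict transform $\widetilde S_x$ of $S_x$ is the blow-up of $S_x$ at its $\FF_p$-points. For $\sigma\sim x$ it meets $E_\sigma$ transversally along a line $e_{x,\sigma}$, the projectivized tangent plane of $S_x$ at $\sigma$.

\begin{lemma}\label{rulings}
Fix $\sigma$. The lines $e_{x,\sigma}$ with $x$ of type $0$ belong to one ruling of $E_\sigma$, and those with $x$ of type $2$ belong to the other.
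\end{lemma}
\begin{proof}
If $x$ and $y$ have different types, then $e_{x,\sigma}$ and $e_{y,\sigma}$ both contain the direction of $L_{xy}$. So it suffices to show that $e_{x,\sigma}$ and $e_{x',\sigma}$ are disjoint when $x\ne x'$ have the same type. We show that otherwise $S_x\cap S_{x'}$ contains a curve, contrary to Theorem \ref{geometry}(4).

Suppose that the two lines meet in exactly one point. Then the divisors $\widetilde S_x$ and $\widetilde S_{x'}$ of a smooth threefold meet along a curve, and this curve is not contained in $E_\sigma$.

Suppose that the two lines coincide. Choose formal coordinates in which $Y$ is $z_1z_2=z_3z_4$ and the common tangent plane is $z_1=z_3=0$. A smooth surface with this tangent plane is a graph over the $(z_2,z_4)$-plane. The equation of $Y$ forces it to have the form $(z_1,z_3)=(z_4g,z_2g)$ with $g(0)=0$. Two such surfaces share the curve $g=g'$.
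\end{proof}

We can therefore speak of the rulings of type $0$ and of type $2$ on each exceptional quadric of $\widetilde Y$. The Hecke correspondences away from $p$ respect them.

\begin{lemma}\label{frobenius}
The element $\varphi$ permutes the nodes of $Y$ as $T_{p,0}^{\pm1}$ does, and it preserves the types of the rulings.
\end{lemma}
\begin{proof}
For the abelian variety $A$ at a node, Theorem \ref{geometry}(1) gives $A^{(p^2)}=A/A[p]$. This is $A$ with its level structure multiplied by $p$, which proves the first claim. The descent datum permutes the two orbits $\calV_0$ and $\calV_2$ of $\bfG(\Bb)(\AAA^\infty)$ on the set of components. Hence its square preserves each orbit.
\end{proof}

\section{Level raising conditions}
The spaces obtained from $M$, $N$ and $H$ by extending scalars to $\Ql$ are sums of Hecke eigenspaces attached to discrete automorphic representations $\tau$ of $\bfG(\Bb)$ or $\bfG(B)$. For $H$ this holds because it is interior cohomology, by Assumption \ref{ass}. We say that these $\tau$ \emph{contribute}. The central character $\omega_\tau$ of such a $\tau$ has finite order and is congruent to $1$, so its order is a power of $\ell$. We need the following standard facts.

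\begin{theorem}\label{automorphic}
To each contributing $\tau$ is attached a representation $\rho_\tau:G_\QQ\to\GL_4(\Ql)$ lifting $\rb$, whose Frobenius polynomials are the Hecke polynomials of $\tau$ at almost all primes. Let $P_\tau$ be the characteristic polynomial of $\rho_\tau(\Frob_p)$, so that $P_\tau\equiv\mathcal Q_p$.
\begin{enumerate}
\item If $\tau$ contributes to $M$ or $N$, then $\tau_p$ is a subquotient of an unramified principal series with Hecke polynomial $P_\tau$. If $\tau$ contributes to $M$, then the roots of $P_\tau$ have absolute value $p^{3/2}$.
\item If $\tau$ contributes to $H$, then $P_\tau$ has a root $\zeta p$, where $\zeta^2$ is a root of unity of $\ell$-power order.
\item The eigenvalues of $\Frob_p$ on the $\tau$-eigenspace of $\rmH^3_\rmc(\Sh,\Ql)$ are roots of $P_\tau$.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $\ell$ is odd, we can twist $\tau$ by a character of $\ell$-power order so that its central character becomes trivial. It is then a representation of an inner form of $\mathrm{SO}_5$, and has a global parameter by \cite{Art13,Ish24}. This parameter is a regular algebraic cuspidal representation $\Pi$ of $\GL_4$, since otherwise $\rb$ would be reducible. By the same references, each local component of $\tau$ has the same Langlands parameter as that of $\Pi$. The Galois representation of $\Pi$ exists and satisfies local-global compatibility at $p$, and $\Pi_p$ is tempered; see \cite{Car12} and \cite[Theorem 2.1.1]{BLGGT}.

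As $\tau_p$ has vectors fixed by a parahoric subgroup, it is a subquotient of a representation induced from an unramified character of a minimal Levi subgroup \cite{Bor76}. The Frobenius eigenvalues of its parameter are those of the parameter of that character \cite{GT11,GT14,CG15}. This gives (1). For the nonsplit form of $\mathrm{SO}_5$ the minimal Levi subgroup is $\QQ_p^\times\times B_p^\times/\QQ_p^\times$. An unramified character of the second factor corresponds to a quadratic twist of the Steinberg representation of $\mathrm{PGL}_2$. It contributes the roots $\epsilon p$ and $\epsilon p^2$ for a sign $\epsilon$. Undoing the twist gives (2).

By the congruence relation \cite{Wed00}, the characteristic polynomial of $\rho_\tau(g)$ kills $g$ on the $\tau$-eigenspace when $g$ is a Frobenius element at almost any prime. By the Chebotarev theorem this holds for all $g\in G_\QQ$, which gives (3).
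\end{proof}

The opposite sign convention for the canonical model replaces $\rho_\tau$ in (3) by its twist by $\omega_\tau^{-1}$. This has no effect on what follows.

\begin{lemma}\label{eigenvalues}
Every eigenvalue of $\varphi$ on $H(-1)\otimes\Ql$ which is congruent to $1$ is a root of unity.
\end{lemma}
\begin{proof}
Each eigenvalue has the form $(\gamma/p)^2$ for a root $\gamma$ of some $P_\tau$. The roots of $P_\tau$ are congruent to $up$, to $up^2$ and to the two roots of $X^2-aX+p^3$. Since $p^2\not\equiv1$ and $a\not\equiv\pm\kappa$, exactly one of them is congruent to $p$ or $-p$. It must be the root $\zeta p$.
\end{proof}

\section{Picard--Lefschetz formula and vanishing cycles}

\subsection{The Picard--Lefschetz formula}
Let $R$ be $\calO$ or $k$.

\begin{theorem}\label{PL}\leavevmode
\begin{enumerate}
\item We have $\rmH^i(\Sh,R)\cong\rmH^i(Y,\mathrm R\Psi R)$, and likewise with compact supports.
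\item For each node $\sigma$, the natural maps
\[
\rmH^2(E_\sigma,R(1))/\langle\text{plane section}\rangle\to\rmH^3_{\{\sigma\}}(Y,R(1))\to\rmH^3_{\{\sigma\}}(Y,\mathrm R\Psi R(1))
\]
are isomorphisms. A line on $E_\sigma$ maps to a generator, the vanishing cycle, whose sign depends on the ruling.
\item Let $v_\sigma\in\rmH^3(\Sh,\calO(1))$ be the image of a vanishing cycle at $\sigma$. For $g\in I$ and $\xi\in\rmH^3_\rmc(\Sh,\calO(2))$, the image of $(g-1)\xi$ in $\rmH^3(\Sh,\calO(2))$ is $\pm t_\ell(g)\sum_{\sigma\in Z_1}\langle\xi,v_\sigma\rangle v_\sigma$, with a universal sign.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) is \cite[Corollary 4.6]{LS18}. For (2) and (3), see \cite[Expos\'e XV, \S\S2.2 and 3]{SGA7} and \cite{Ill02}.
\end{proof}

We normalize $v_\sigma$ by choosing the ruling of type $0$, and we put $v(d)=\sum_{\sigma\in Z_1}d(\sigma)v_\sigma$. The exact sequence of cohomology with supports in the nodes becomes
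\begin{equation}\label{support}
\rmH^2(\Sh,R(1))\to\rmH^2(Y^\circ,R(1))\xrightarrow{\ \partial\ }R[Z_1]\xrightarrow{\ v\ }\rmH^3(\Sh,R(1))\to\rmH^3(Y^\circ,R(1)).
\end{equation}
It is equivariant for $\TT$ and for $\varphi$. By Lemma \ref{frobenius}, $\varphi$ acts on $R[Z_1]$ as $T_{p,0}^{\pm1}$.

The map $\partial$ has a concrete description. Since $\rmH^1(E_\sigma,R)=0$, the Gysin sequence shows that every class in $\rmH^2(Y^\circ,R(1))$ extends to a class $w\in\rmH^2(\widetilde Y,R(1))$. Write $w\cdot C\in R$ for the degree of $w$ on a proper curve $C$ mapping to $\widetilde Y$. For $i=0,2$, let $e_i$ be a line in the ruling of type $i$ on $E_\sigma$, and put $w_i(\sigma)=w\cdot e_i$. Then $w|_{E_\sigma}=w_2(\sigma)e_0+w_0(\sigma)e_2$, while the plane section is $e_0+e_2$. So Theorem \ref{PL}(2) gives, up to a universal sign,
\begin{equation}\label{boundary}
\partial(w|_{Y^\circ})=w_2-w_0 .
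\end{equation}

\subsection{Relations among the vanishing cycles}
The next result is the geometric core of the proof. It holds without localization.

\begin{proposition}\label{relations}
In $R[Z_1]$ we have $U(\ker v)\subset\operatorname{im}\delta\subset\ker v$.
\end{proposition}
\begin{proof}
Let $x$ be a special vertex, and let $w$ be the cycle class of $\widetilde S_x\to\widetilde Y$. Its restriction to $E_\sigma$ is the sum of the lines $e_{x',\sigma}$, taken over the neighbors $x'$ of $\sigma$ in the $\bfG(\Bb)(\QQ)$-orbit of $x$. So $\partial(w|_{Y^\circ})=\pm\delta(1_x)$, where $1_x$ is the characteristic function of that orbit and the sign depends only on the type of $x$. This proves the second inclusion.

Now let $d\in\ker v$. By \eqref{support} and \eqref{boundary}, we have $d=w_2-w_0$ for some $w\in\rmH^2(\widetilde Y,R(1))$. For a special vertex $x$, let $h(x)$ be the degree of $w$ on the pullback to $\widetilde S_x$ of a plane section of $S_x$. This does not depend on the plane.

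Given $\sigma\sim x$, we compute $h(x)$ with the plane $\sigma^\perp$. On this plane the equation $\langle z,z^{(p)}\rangle=0$ involves only the image of $z$ in the two-dimensional space $\sigma^\perp/\sigma$, where it reads $st^p-s^pt=0$. The section is therefore the sum of the $p+1$ isotropic lines $L_{xy}$ through $\sigma$, each with multiplicity one. The pullback of $L_{xy}$ to $\widetilde S_x$ is its strict transform $\widetilde L_{xy}$ plus the lines $e_{x,\sigma'}$ for $\sigma'\sim x,y$. If $x$ has type $i$, we obtain
\[
h(x)=\sum_{y\sim x,\sigma}\Bigl(w\cdot\widetilde L_{xy}+\sum_{\sigma'\sim x,y}w_i(\sigma')\Bigr).
\]
In particular $h$ is invariant under $\bfG(\Bb)(\QQ)$. Let $h_i$ be its restriction to $Z_i$, extended by zero. Summing over the neighbors $x$ of $\sigma$ of type $i$ gives
\[
(\delta h_i)(\sigma)=\sum_{\substack{x\in\calV_0,\ y\in\calV_2\\ x,y\sim\sigma}}w\cdot\widetilde L_{xy}\ +\ (Uw_i)(\sigma)\qquad(i=0,2).
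\]
The first term on the right does not depend on $i$. Subtracting, we find $Ud=\delta(h_2-h_0)$.
\end{proof}

\section{The level raising matrix}

\subsection{A Hecke operator identity}
The operators of Construction \ref{operators} are given by sums of double cosets in $\GSp_4(\QQ_p)$. Hence they act between the spaces $V^{K_0}\oplus V^{K_2}$ and $V^{K_1}$ for every smooth representation $V$ of this group. An identity proved by counting vertices in the building holds for every $V$. We identify $V^{K_0}$ with $V^{K_2}$ by means of $\eta$. Since $K_0\eta K_0$ is the double coset $T_{p,2}$, we have
\[
J=\begin{pmatrix}0&T_{p,2}\\T_{p,0}^{-1}T_{p,2}&0\end{pmatrix},\qquad J^2=T_{p,0}^{-1}T_{p,2}^2 .
\]

\begin{lemma}\label{count}
We have $\delta^*\delta=D+(p+1)J$ and $U\delta=\delta(2\kappa+J)$. In particular, the $2\times2$ matrix $\delta^*\delta$ has determinant $\theta$.
\end{lemma}
\begin{proof}
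For the first identity we count the paths $x\sim\sigma\sim x'$. There are $(p+1)(p^2+1)$ of them with $x'=x$. If $x'\ne x$ has the same type as $x$, there is at most one. There is one exactly when the relative position of $x$ and $x'$ is $\mathrm{diag}(p,1,1,p^{-1})$, and this gives $T_{p,0}^{-1}T_{p,1}$. If $x'$ has the other type, there are $p+1$ paths when $x'\sim x$ and none otherwise.

For the second identity we may suppose by symmetry that $f$ is supported on vertices of type $0$. Fix $\sigma$ and a neighbor $y$ of $\sigma$ of type $2$. The contribution of $y$ to $(U\delta f)(\sigma)$ is the sum of $f(x')$ over the chains $\sigma\in x\ni\sigma'\in x'$ of points and isotropic lines in $\PP(V_y)$. A line $x'$ not passing through $\sigma$ ends exactly one chain, the one with $\sigma'=x'\cap\sigma^\perp$. A line $x'$ through $\sigma$ ends $2p+1$ chains: $p+1$ with $\sigma'=\sigma$, and $p$ with $\sigma'\ne\sigma$ and $x=x'$. So $y$ contributes $(Jf)(y)+2p(\delta f)(\sigma)$. Now sum over the $p+1$ choices of $y$.
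\end{proof}

\begin{proposition}\label{identity}
Put $\Delta=U^2-4p\,\delta\delta^*$. Let $V$ be an unramified principal series of $\GSp_4(\QQ_p)$ over $\Ql$ on which $T_{p,0}$ acts by $\omega$. Write its Hecke polynomial as $(X^2-a'X+\omega p^3)(X^2-b'X+\omega p^3)$. On $V^{K_0}$ we have
\[
pD=\omega^{-1}a'b'+\kappa^2,\qquad p^2\theta=(\omega^{-1}a'^2-\kappa^2)(\omega^{-1}b'^2-\kappa^2),
\]
and $\Delta$ acts on $V^{K_1}$ as the scalar $\omega^{-1}(a'-b')^2$.
\end{proposition}
\begin{proof}
Comparison with \eqref{heckepoly} gives $T_{p,2}=a'+b'$ and $pT_{p,1}=a'b'+(p^3-p)\omega$. The first two formulas follow. Lemma \ref{count} gives
\[
\Delta\delta=\delta\bigl((2\kappa+J)^2-4pD-4\kappa J\bigr)=\delta\,(4\kappa^2+J^2-4pD)=\omega^{-1}(a'-b')^2\,\delta .
\]
The spaces $V^{K_0}\oplus V^{K_2}$ and $V^{K_1}$ both have dimension $2$. For the latter, this is because the Weyl group of $K_1$ maps onto a subgroup of index $2$ in that of $\GSp_4$. So $\delta$ is bijective when $\theta\ne0$, and the claim holds in that case. The matrix entries of $\Delta$ are regular functions of the inducing character, so the claim holds in general by Zariski density.
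\end{proof}

\subsection{The localized operators}

\begin{corollary}\label{units}
The operator $\Delta$ is invertible on $N$, and $D$ is invertible on $M$. The operator $\theta$ is injective on $M$ and nilpotent on $M/\lambda M$.
\end{corollary}
\begin{proof}
The modules $M$ and $N$ are free over $\calO$, so it suffices to examine eigenvalues. By Theorem \ref{automorphic}(1), these are given by Proposition \ref{identity} with $\omega\equiv1$, $a'\equiv a$ and $b'\equiv u\kappa$. The eigenvalues of $\Delta$, $pD$ and $\theta$ are thus congruent to $(a-u\kappa)^2$, to $u\kappa(a+u\kappa)$ and to $0$. The first two are units. The eigenvalues of $\theta$ on $M$ are nonzero because $|a'|,|b'|\le2p^{3/2}<\kappa$.
\end{proof}

\section{Arithmetic level raising and applications}
By Assumption \ref{ass}, the localization of $v$ at $\fm$ is a map $N\to H(-1)$ with free target. For a finitely generated $\calO$-module $A$ with an action of $\varphi$, let $A_1$ be the largest summand on which $\varphi-1$ is topologically nilpotent. The functor $A\mapsto A_1$ is exact, and $A^{\varphi=1}\subset A_1$.

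\begin{proposition}\label{exact}
The sequence $0\to M^2\xrightarrow{\ \delta\ }N\xrightarrow{\ v\ }H(-1)_1\to0$ is exact.
\end{proposition}
\begin{proof}
The map $\delta$ is injective, because the determinant $\theta$ of $\delta^*\delta$ is injective on $M$.

Let $W$ be the kernel of $N/\lambda\to H(-1)/\lambda$, and let $W_{\mathrm{old}}$ be the image of $M^2$ in $N/\lambda$. The elements of $W$ map to zero in $\rmH^3(\Sh,k(1))$. So Proposition \ref{relations}, localized at $\fm$, gives $UW\subset W_{\mathrm{old}}\subset W$. It follows that
\[
\Delta W\subset U^2W+\delta\delta^*W\subset W_{\mathrm{old}}\subset W .
\]
Since $\Delta$ is injective on the finite set $N/\lambda$, we conclude that $W=W_{\mathrm{old}}$. Thus $v$ induces a map from $N/\delta M^2$ to the free module $H(-1)$ which is injective modulo $\lambda$. Such a map is injective with torsion free cokernel, because it sends a minimal set of generators to part of a basis.

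It remains to identify the image. On $N$ the element $\varphi$ acts as $T_{p,0}^{\pm1}$, which has $\ell$-power order. Hence $v(N)\subset H(-1)_1$. The quotient $H(-1)_1/v(N)$ is torsion free, and by Lemma \ref{eigenvalues} the eigenvalues of $\varphi$ on it are roots of unity. By \eqref{support} it embeds in $\rmH^3(Y^\circ,\calO(1))$. As $Y^\circ$ is smooth, this group has weights at least $1$ \cite[3.3.5]{Del80}. So the quotient is zero.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
The adjoint of a spherical double coset at a prime $r$ is the same double coset multiplied by a power of $T_{r,0}$. Since $\pi$ has trivial central character, $\fm$ is stable under taking adjoints. So the standard pairings on $M$ and $N$ are perfect, and by Assumption \ref{ass} so is the Poincar\'e pairing between $H$ and $H(-1)$. Let $v^*:H\to N$ be the transpose of $v$. Dualizing Proposition \ref{exact} gives an exact sequence
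\begin{equation}\label{dual}
H\xrightarrow{\ v^*\ }N\xrightarrow{\ \delta^*\ }M^2\to0 .
\end{equation}

By Theorem \ref{PL}(3), an element $g\in I$ acts on $H$ as $1\pm t_\ell(g)\,vv^*$. Put $C=H(-1)/vv^*H$. Then $\rmH^1(I,H/\fa H)=C/\fa C$, and therefore
\[
\rmH^1_\sing(\QQ_{p^2},H/\fa H)=(C_1/\fa C_1)^{\varphi=1}.
\]
Proposition \ref{exact} and \eqref{dual} give
\[
C_1=v(N)/vv^*H\cong N/(\delta M^2+\ker\delta^*)\cong M^2/\delta^*\delta M^2 .
\]
Consider the map $\nabla:M^2\to M$ given by $\nabla(f_0,f_2)=Df_0-(p+1)T_{p,2}f_2$. Since $D$ is invertible, $\nabla$ is surjective. By Lemma \ref{count} its kernel is $\delta^*\delta(0\oplus M)$, and $\nabla\delta^*\delta(f_0,f_2)=\theta f_0$. Hence $\nabla$ induces an isomorphism $C_1\cong M/\theta M$, under which $\varphi$ acts as $T_{p,0}^{\pm1}$. This proves \eqref{general}.

Part (1) is the case $\fa=0$. If $M\neq0$, then $M/\theta M\ne0$ by Corollary \ref{units}. So $C_1\neq0$, which gives (4).

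For (2) we must show that $\theta$ and $T_{p,0}-1$ kill $M/\fn M$. Use the Chebotarev theorem to choose a prime $r\notin\Sigma\cup\{p,\ell\}$ such that $\Frob_r$ is close to $\Frob_p$ under the cyclotomic character, under $\rho_\pi$, and under $\rho_\tau$ and $\omega_\tau$ for each $\tau$ contributing to $M$. Let $\theta_r\in\TT$ be defined like $\theta$, with $r$ in place of $p$. The eigenvalue of $\theta$ on $\pi$ has valuation $m$ by Proposition \ref{identity}. If the approximation is good enough, we therefore have
\[
\phi_\pi(\theta_r)\in\lambda^m,\qquad(\theta_r-\theta)M\subset\lambda^mM,\qquad T_{r,0}=T_{p,0}\ \text{on }M .
\]
Since $\fn$ contains $\theta_r$, $\lambda^m$ and $T_{r,0}-1$, part (2) follows.

Finally, if $\rmH^4_\rmc(\Sh,\calO)_\fm$ is torsion free, then $\rmH^3_\rmc(\Sh,\calO/\lambda^m(2))_\fm=H/\lambda^mH$. So (3) follows from \eqref{general} with $\fa=\lambda^m\TT$ and from the previous paragraph. \qed

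\begin{remark}\label{coeff}
Suppose that $\rmH^4_\rmc(\Sh,\calO)_\fm$ is torsion free. By \eqref{general} and a comparison of lengths, \eqref{printed} holds if and only if $\theta$ and $T_{p,0}-1$ vanish on $M/\lambda^mM$. This forces every eigenvalue of $\theta$ on $M$ to be divisible by $\lambda^m$. So \eqref{printed} fails whenever $p$ has depth less than $m$ for some $\tau$ contributing to $M$. For $\GL_2$, Bertolini and Darmon exclude such congruent forms by assuming that $f$ is $\ell$-isolated. No hypothesis of this kind is made in \cite{Wan22a}.

To see how unequal depths arise, let $\calO=\ZZ_\ell$ and suppose that the image of $\rb$ contains $\Sp_4(\FF_\ell)$. Suppose that some $\tau$ with trivial central character contributes to $M$, and that $\rho_\tau$ is defined over $\ZZ_\ell$ and is not a twist of $\rho_\pi$. Both representations map the closed commutator subgroup $\Gamma$ of $G_\QQ$ onto $\Sp_4(\ZZ_\ell)$, and by Goursat's lemma $\rho_\tau(\Gamma\cap\ker\rho_\pi)$ is open in $\Sp_4(\ZZ_\ell)$. So there is an element $g\in\Frob_p\cdot(\Gamma\cap\ker\rb)$ such that $up$ is an eigenvalue of $\rho_\pi(g)$ but not of $\rho_\tau(g)$. Every prime whose Frobenius is close enough to $g$ is level raising special, and has greater depth for $\pi$ than for $\tau$.
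\end{remark}

\subsection{Ihara's lemma and Tate cycles}
The following statements, most of which are steps toward the main theorem in \cite{Wan22a}, are now consequences of Proposition \ref{exact}.

\begin{corollary}\leavevmode
\begin{enumerate}
\item The map $\delta:(M/\lambda)^2\to N/\lambda$ is injective.
\item If $\rmH^2(\Sh,\calO)_\fm=0$, then the classes of the supersingular surfaces give an isomorphism $M^2\cong\rmH^2(Y^\circ,\calO(1))_\fm$.
\item If $\rmH^4_\rmc(\Sh,\calO)_\fm=0$, then $\rmH^4_\rmc(Y^\circ,\calO(2))_\fm\cong M^2$. In particular this group is torsion free.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (1) holds because $N/\delta M^2$ is free. In (2), the sequence \eqref{support} identifies the group with $\ker v=\delta M^2$. The proof of Proposition \ref{relations} identifies the cycle class map with $(f_0,f_2)\mapsto\pm\delta(f_0,-f_2)$. In (3), the excision sequence for $Y^\circ\subset Y$ with coefficients in $\mathrm R\Psi\calO(2)$ identifies the group with $N/v^*H$. This is $M^2$ by \eqref{dual}.
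\end{proof}

\end{document}
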